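# Beyond the Dini condition: sharp $C^\sigma$ regularity for nonlocal fully nonlinear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of concave nonlocal equations of order $\sigma\in(0,2)$ are known to be $C^\sigma$ when the kernels and the data are Dini continuous in $x$. We show that, for $\sigma\ne1$, it suffices that the data be bounded and that the kernels have modulus $A/\log(1/r)$ with $A$ small. The conclusion fails for large $A$, even for linear homogeneous equations. Both facts follow from matching upper and lower pointwise estimates for general moduli, which also give a necessary and sufficient condition for $C^\sigma$ regularity. The upper estimates hold for viscosity solutions and rough nonsymmetric kernels, and they need no concavity when $\sigma\le1$. We also obtain uniqueness beyond the Dini class.

## 1. Introduction

### 1.1. Setting

Fix $n\ge1$, $0<\sigma<2$ and $0<\lambda\le\Lambda$. Let $\chi=0$ if $\sigma<1$, $\chi=\mathbf 1_{B_1}$ if $\sigma=1$, and $\chi=1$ if $\sigma>1$. Put
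$$\delta v(x,y)=v(x+y)-v(x)-\chi(y)\,y\cdot Dv(x),\qquad L_Kv(x)=\int_{\mathbb R^n}\delta v(x,y)K(y)\,dy .$$
Let $\mathcal K$ be the class of measurable kernels with
$$(2-\sigma)\lambda\le |y|^{n+\sigma}K(y)\le(2-\sigma)\Lambda.$$
If $\sigma=1$ we also require $\int_{\partial B_R}yK\,dS=0$ for all $R>0$. We study
$$I(u,x):=\inf_a\sup_b\big\{L_{K_{ab}(x,\cdot)}u(x)+f_{ab}(x)\big\}=0\quad\text{in }B_1,\tag{1.1}$$
where $K_{ab}(x,\cdot)\in\mathcal K$ and $\|f\|_\infty:=\sup_{a,b,x}|f_{ab}(x)|<\infty$.

**Standing assumption.** If $\sigma>1$, the index $b$ is absent, so that the equation is concave.

A *solution* is a viscosity solution that is bounded and measurable in $\mathbb R^n$ and continuous in $B_1$. That is, if a $C^2$ function touches $u$ from above (below) at $x$ in a ball, then the function equal to it in the ball and to $u$ outside satisfies $I(\cdot,x)\ge0$ (respectively $\le0$).

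We measure differences of kernels by
$$\|J\|_*=\sup_{0<R\le1}\Big\{\frac{R^\sigma}{2-\sigma}\int_{|y|>R}|J|\,dy+R^{\sigma-1}\Big|\int_{|y|>R}\chi\,yJ\,dy\Big|\Big\}.$$
The second term vanishes for symmetric kernels and for $\sigma\le1$. The continuity hypotheses of both [Mo] and [DZ2] imply the corresponding continuity in this norm.

Write $\mathcal C^\sigma$ for $C^\sigma$ if $\sigma\neq1$, and for the Zygmund class if $\sigma=1$. Set
$$E(u;r)=r^{-\sigma}\inf_{\deg P\le\lfloor\sigma\rfloor}\|u-P\|_{L^\infty(B_r)}.$$
By Campanato's characterization, local $\mathcal C^\sigma$ regularity is equivalent to a locally uniform bound for this quantity at all centres and all small radii.

### 1.2. Previous results

* Mou [Mo, Theorem 4.1] treated concave equations with symmetric kernels that are $C^2$ in $y$. The kernels and the data have a Dini modulus $w$ satisfying additional structural conditions. He proved $|u-P|\le C|x|^\sigma\big(w(|x|)+\int_0^{|x|}w(t)\,dt/t\big)$.
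* Dong and Zhang [DZ2] removed symmetry, smoothness in $y$ and the structural conditions. They proved an a priori $C^\sigma$ estimate for $C^{\sigma+\epsilon}$ solutions of concave equations, assuming that the kernels, the data and $u$ on $\mathbb R^n$ are Dini continuous. The parabolic version is in [DJZ].
* For bounded data, the $\mathcal C^\sigma$ estimate is known for concave equations whose kernels do not depend on $x$ ([DZ1, Corollary 1.3]; see also [V]). For kernels with small oscillation in $x$, Cordes–Nirenberg estimates give exponents strictly below $\sigma$ [CS2, FR].
* For linear equations, $L_p$ estimates were recently obtained under Dini [R1] and square-Dini [R2] conditions. Such estimates do not reach $\mathcal C^\sigma$.

### 1.3. New results

Unless stated otherwise, constants depend only on $n,\sigma,\lambda,\Lambda$.

**Theorem A.** *Consider the condition*
$$\sup_{a,b}\|K_{ab}(x,\cdot)-K_{ab}(x',\cdot)\|_*\le\frac{A}{\log(1/|x-x'|)}\quad\text{for }x,x'\in B_1,\ 0<|x-x'|\le r_*<1.\tag{1.2}$$

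1. *There is $A_*>0$ such that, if (1.2) holds with $A=A_*$, every solution of (1.1) satisfies*
$$\|u\|_{\mathcal C^\sigma(B_{1/2})}\le C(r_*)\big(\|u\|_{L^\infty(\mathbb R^n)}+\|f\|_\infty\big).$$
2. *For some $A=A^*(n,\sigma)$ there is a linear equation satisfying (1.2), with $f=0$ and a symmetric kernel smooth in $y\neq0$, that has a solution which is not $\mathcal C^\sigma$ near $0$.*

Every Dini modulus satisfies $w(r)\log(1/r)\le2\int_r^{\sqrt r}w\,dt/t\to0$. So part 1 covers all Dini kernels, and it requires no continuity of the data or of the exterior values. Part 2 shows in particular that the square-Dini condition does not give $\mathcal C^\sigma$ regularity.

To state the general result, call $\omega:(0,1]\to(0,\infty)$ a *$\gamma$-modulus* if $\omega$ is nondecreasing and $r^{-\gamma}\omega(r)$ is nonincreasing. We allow $\omega(0+)>0$. Any nonzero nondecreasing $w\ge0$ is majorized by the $\gamma$-modulus
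$$\hat w(r)=\sup_{0<t\le1}w(t)\min\{1,(r/t)^\gamma\}.$$
This majorant tends to $0$ if $w$ does, and it is Dini if $w$ is. For two moduli $\omega,\eta$ and $M>0$ define
$$Y_M(r)=\int_r^1\eta(t)\exp\Big(M\int_r^t\omega(s)\frac{ds}s\Big)\frac{dt}t,\qquad \Phi_M=\eta+M\omega Y_M=-rY_M'.$$

Fix $\zeta\in C_c^\infty(B_{7/8})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{3/4}$. The exterior values of $u$ enter through
$$T_{ab}(x)=\int\big((1-\zeta)u\big)(x+y)\,K_{ab}(0,y)\,dy,\qquad x\in B_{1/2}.$$
The difference $|T_{ab}(x)-T_{ab}(0)|$ is always at most $C\|u\|_\infty$. It tends to $0$ as $x\to0$, uniformly in $a,b$, by continuity of translations in $L^1_{\rm loc}$. It is at most $C\|u\|_\infty|x|$ if $|D_yK_{ab}|\le C|y|^{-n-\sigma-1}$, as in [Mo].

**Theorem B.** *There are $\gamma\in(0,\frac12]$ and $\delta_0,M,C>0$ with the following property. Let $\omega,\eta$ be $\gamma$-moduli with $\omega(1)\le\delta_0$. Let $u$ solve (1.1), with $\|u\|_\infty+\|f\|_\infty\le\eta(1)$. Suppose that, for all $a,b$ and $0<|x|<\frac12$,*
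$$\begin{aligned}\|K_{ab}(x,\cdot)-K_{ab}(0,\cdot)\|_*&\le\omega(|x|),\\ |f_{ab}(x)-f_{ab}(0)|+|T_{ab}(x)-T_{ab}(0)|&\le\eta(|x|).\end{aligned}\tag{1.3}$$
*Then*
$$E(u;r)\le C\,\Phi_M(r)\qquad(0<r\le\tfrac12).\tag{1.4}$$
*Moreover:*

*(a) If $\sigma\ne1$, there is a polynomial $P$ of degree at most $\lfloor\sigma\rfloor$, with coefficients bounded by $C\eta(1)$, such that $|u-P|\le C|x|^\sigma\Phi_M(|x|)$ in $B_{1/2}$.*

*(b) If $\sigma=1$ and $\omega,\eta$ are Dini, there is an affine $P$, with coefficients bounded by $CY_M(0+)$, such that $|u-P|\le C|x|\int_0^{|x|}\Phi_M\,dt/t$ in $B_{1/2}$.*

*(c) For $\sigma$ close to $2$, there is a choice of $\gamma,\delta_0,M,C$ depending only on $n,\lambda,\Lambda$ for which the same hypotheses give $E(u;r)\le C(\eta(r)+Y_M(r))$.*

If $\omega(0+)=0$, the smallness of $\omega(1)$ is achieved by rescaling.

For Dini moduli, $Y_M$ is bounded and $\Phi_M=O(\eta+\omega)$. Thus, for $\sigma\ne1$, Mou's remainder is replaced by $|x|^\sigma\hat w(|x|)$, with no Dini integral. For $w=\log^{-s}(e/r)$, $s>1$, this gains a full logarithm. By (c), the Dini bound for $E$ is uniform as $\sigma\to2$. At the other extreme, $\omega\equiv\delta$ and $\eta\equiv1$ give $\Phi_M=r^{-M\delta}$, a Cordes–Nirenberg estimate whose loss is linear in $\delta$.

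Estimate (1.4) is optimal for every pair of moduli, up to the values of the constants.

**Theorem C.** *There are $m,c_1>0$, depending only on $n$ and $\sigma$, with the following property. Let $\omega,\eta$ be $\frac12$-moduli with $\omega(1)\le1=\eta(1)$. Then there is a solution $u$ of a linear equation $L_{K(x,\cdot)}u+f=0$ in $B_1$, with*
$$K(x,y)=(2-\sigma)\frac{1+\theta(x)h(y)}{|y|^{n+\sigma}},\qquad h(y)=\cos(2\pi\log_2|y|),\qquad|\theta|\le\tfrac12\omega(1),$$
*such that $\|u\|_\infty+\|f\|_\infty\le1$, (1.3) holds, and*
$$E(u;2^{-k})\ge c_1\Phi_m(2^{-k})\qquad(k\ge0).$$
*The map $x\mapsto K(x,\cdot)$ has modulus $\omega$, and $f$ has modulus $\eta$, throughout $B_1$. If $\eta\le\omega$, one can take $f=0$.*

**Corollary D.** *Let $\lambda<\Lambda$, and let $\omega,\eta$ be $\gamma$-moduli with $\omega(0+)=0$. Consider all equations (1.1) in which, uniformly in $a,b$, the kernels have modulus $O(\omega)$, the data have modulus $O(\eta)$, and $|D_yK_{ab}|=O(|y|^{-n-\sigma-1})$.*

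1. *All their solutions belong to $\mathcal C^\sigma_{\rm loc}(B_1)$ if and only if $\Phi_M$ is bounded for every $M>0$.*
2. *If $\sigma=1$, all their solutions are locally Lipschitz if and only if $\omega$ and $\eta$ are Dini.*

Uniqueness for $x$-dependent kernels is listed as open in general in [Mo] and [SS]. See [MS, Se] for results under Hölder-type hypotheses. Our method gives the following.

**Theorem E.** *Let $x_0\in B_1$. Suppose that (1.2) holds with $A=A_*$ for $x'=x_0$, and that the $f_{ab}$ are equicontinuous at $x_0$. Let $u$ be a solution and $v$ a bounded lower semicontinuous supersolution of (1.1). If $v\ge u$ in $\mathbb R^n$ and $v(x_0)=u(x_0)$, then $v=u$ almost everywhere.*

*Consequently, if these conditions on the coefficients hold at each point of a bounded open set $\Omega$, the Dirichlet problem in $\Omega$ has at most one bounded solution continuous on $\overline\Omega$.*

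We do not determine the optimal value of $A_*$.

### 1.4. Method

The idea of approximating $u$ at each scale by means of the frozen operator, and summing the increments, is taken from Jin and Xiong [JX]; see also [Mo, DZ2]. Those papers solve Dirichlet problems in shrinking balls. We instead solve a resolvent equation in all of $\mathbb R^n$, with a length scale that grows with the distance from the base point. This eliminates boundary layers and the need for a recursive Evans–Krylov theorem. It also requires no a priori smoothness of $u$.

## 2. Tools

Put $\mathcal M^+=\sup_{K\in\mathcal K}L_K$ and $\mathcal M^-=\inf_{K\in\mathcal K}L_K$. Seminorms without a domain are taken over $\mathbb R^n$, and functions in $C^s(\mathbb R^n)$ are bounded. A *frozen operator* is
$$I_0v=\inf_a\sup_b\{L_{K_{ab}}v+c_{ab}\},$$
where $K_{ab}\in\mathcal K$, the constants $c_{ab}$ are uniformly bounded, and $b$ is absent if $\sigma>1$.

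We use two published estimates.

**(H)** ([SS, Theorem 7.1]; in this form, [DZ1, Section 2], after scaling and covering.) There is $\alpha_0>0$ such that the following holds. Let $z$ be bounded in $\mathbb R^n$ and continuous in $B_s(x)$, with $\mathcal M^+z\ge-D$ and $\mathcal M^-z\le D$ there in the viscosity sense. If $|z(x+y)|\le B(1+|y|/s)^p$ for all $y$, where $p<\sigma$, then
$$s^{\alpha_0}[z]_{\alpha_0;B_{7s/8}(x)}\le C_p(B+Ds^\sigma).$$

**(S)** ([DZ1, Theorem 1.1]; for symmetric kernels, [Se].) There is $\hat\alpha>0$ such that the following holds when $0<\alpha<\hat\alpha$ and $\sigma+\alpha\notin\mathbb N$. If $U\in C^{\sigma+\alpha}(\mathbb R^n)$ solves $\inf_a(L_{K_a}U+g_a)=0$ in $B_1$, with $K_a\in\mathcal K$ and $g_a$ uniformly bounded, then
$$[U]_{\sigma+\alpha;B_{1/2}}\le C\big(\|U\|_{C^\alpha(\mathbb R^n)}+\sup_a[g_a]_{\alpha;B_1}\big).$$

The exponents and constants in (H) and (S) are uniform as $\sigma\to2$.

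**Exponents.** Fix $0<\alpha<\min\{\alpha_0,\hat\alpha,\sigma/2,1/2\}$, with $\alpha<\sigma-1$ if $\sigma>1$. Put $\beta=\sigma+\alpha$. Except in the proof of Theorem B(c), we take $\alpha$ so small that $\lfloor\beta\rfloor=\lfloor\sigma\rfloor$. Let $\nu$ be the midpoint of the nonempty interval $(1-\alpha/\sigma,\ \sigma/\beta)$, and set
$$p=\nu\beta,\qquad q=\nu\alpha,\qquad\gamma=\alpha-(1-\nu)\sigma .$$
Then $\alpha\le p<\sigma$. Also $0<\gamma<q<\frac12$, since $q-\gamma=(1-\nu)(\sigma-\alpha)$.

**Lemma 2.1.** *Let $J$ be a kernel in $\mathcal K$ or a difference of two such kernels. Let $0<s\le1$, $[v]_\beta\le H$, and*
$$|v(x+y)|\le Hs^\beta\big(1+\min\{|y|,1\}/s\big)^p\quad\text{for all }y.$$
*Then $|L_Jv(x)|\le C\|J\|_*Hs^\alpha$.*

*Proof.* Interpolation in $B_s(x)$ gives $|D^iv(x)|\le CHs^{\beta-i}$ for $i\le\lfloor\beta\rfloor$. With $\beta_1=\min\{\beta,2\}$, we therefore have $|\delta v(x,y)|\le CHs^{\beta-\beta_1}|y|^{\beta_1}$ for $|y|<s$. Summation over dyadic annuli gives
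$$\int_{B_s}|y|^{\beta_1}|J|\le C\frac{2-\sigma}{\beta_1-\sigma}\|J\|_*s^{\beta_1-\sigma},\qquad \int_{|y|>s}\Big(1+\frac{\min\{|y|,1\}}s\Big)^p|J|\le C\|J\|_*s^{-\sigma},$$
where the second bound uses $p<\sigma$. The remaining gradient term on $\{|y|>s\}$ is at most $CHs^{\beta-1}\|J\|_*s^{1-\sigma}$. ∎

We have $\|K\|_*\le C$ for $K\in\mathcal K$. The same proof shows that $\|L_Kv\|_\infty\le C_{\beta'}\|v\|_{C^{\beta'}}$ for every $\beta'>\sigma$.

**A barrier.** Let $\varphi(x)=(1+|x|^2)^{p/2}$. For $|y|<1$ we have $|\delta\varphi|\le C|y|$ if $\sigma<1$, and $|\delta\varphi|\le C|y|^2$ if $\sigma\ge1$. For $|y|\ge1$ we have $|\delta\varphi|\le C|y|^p$ if $\sigma\le1$, and $|\delta\varphi|\le C|y|^{\max\{1,p\}}$ if $\sigma>1$. Hence
$$|L_K\varphi|\le C_1\quad\text{in }\mathbb R^n\text{ for all }K\in\mathcal K.\tag{2.1}$$
Evaluating at a maximum point of $z-t\varphi$ and letting $t\downarrow0$ gives a maximum principle. For a constant $c$,
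$$z\in C^\beta(\mathbb R^n),\quad\inf\mu>0,\quad\mathcal M^+z\ge\mu(z-c)\ \text{in }\mathbb R^n\quad\Longrightarrow\quad z\le c.\tag{2.2}$$

**Lemma 2.2.** *For every frozen operator $I_0$ and every $U\in C^\beta(\mathbb R^n)$, we have $[U]_\beta\le C[I_0U]_\alpha$.*

*Proof.* Put $g=I_0U$. If $\sigma>1$, apply (S) to $U(R\,\cdot)$ to get
$$R^\beta[U]_{\beta;B_{R/2}}\le C\big(\|U\|_\infty+R^\alpha[U]_\alpha+R^\beta[g]_\alpha\big),$$
and let $R\to\infty$.

If $\sigma\le1$, fix $x$ and $e\ne0$, and put $z(y)=U(y+e)-U(y)-U(x+e)+U(x)$. Then $\mathcal M^+z\ge-[g]_\alpha|e|^\alpha$ and $\mathcal M^-z\le[g]_\alpha|e|^\alpha$. Whether $\beta<1$ or $\beta=1+\alpha$,
$$|z(x+y)|\le2[U]_\beta|e|^\beta(1+|y|/|e|)^\alpha .$$
Since $z(x)=0$, estimate (H) in $B_{R|e|}(x)$ with $R\ge2$ gives
$$|U(x+2e)-2U(x+e)+U(x)|=|z(x+e)|\le CR^{-\alpha_0}\big(R^\alpha[U]_\beta+R^\sigma[g]_\alpha\big)|e|^\beta.$$
Second differences characterize $[U]_\beta$ for $\beta\in(0,2)\setminus\{1\}$. As $\alpha<\alpha_0$, the term containing $[U]_\beta$ is absorbed when $R$ is large. ∎

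**Lemma 2.3.** *Let $I_0$ be a frozen operator, and let $\mu,g\in C^\alpha(\mathbb R^n)$ with $\inf\mu>0$. Then $\mu U-I_0U=g$ has a solution $U\in C^\beta(\mathbb R^n)$.*

*Proof.* Constants in this proof may depend on all the data. As in [CS3], replace each kernel on $B_\epsilon$ by $K_*=(2-\sigma)\lambda|y|^{-n-\sigma}$. This gives a frozen operator $I^\epsilon=L_{K_*}+F$, where
$$F(V)=\inf_a\sup_b\Big\{\int_{|y|>\epsilon}\delta V\,(K_{ab}-K_*)\,dy+c_{ab}\Big\}.$$
Let $X_0$ be the space of bounded uniformly continuous functions. Let $X=X_0$ if $\sigma\le1$, and $X=\{V:V,DV\in X_0\}$ if $\sigma>1$. Then $F:X\to X_0$ is Lipschitz.

The operator $L_{K_*}$ is a multiple of the fractional Laplacian. Its resolvent $R_\tau=(\tau-L_{K_*})^{-1}$ has the following standard properties:

* $\|R_\tau\|_{X_0\to X}\to0$ as $\tau\to\infty$;
* it maps $L^\infty$ into $C^s$ for every $s<\sigma$;
* it maps $C^\alpha$ into $C^\beta$.

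Fix a large $\tau\ge\sup\mu$. For each $g_1\in C^\alpha$, the contraction principle gives $V\in X$ with $V=R_\tau(F(V)+g_1)$. Then $V\in C^\alpha$, and $V\in C^{1+\alpha}$ if $\sigma>1$. So $F(V)\in C^\alpha$, $V\in C^\beta$, and $\tau V-I^\epsilon V=g_1$.

Starting from $V_0=0$, solve successively
$$\tau V_{i+1}-I^\epsilon V_{i+1}=(\tau-\mu)V_i+g.$$
By (2.2), $\|V_{i+1}-V_i\|_\infty\le(1-\tau^{-1}\inf\mu)\|V_i-V_{i-1}\|_\infty$, so $V_i$ converges uniformly. Lemma 2.2 and interpolation give $[V_{i+1}]_\beta\le\frac12[V_i]_\beta+C$. The limit $U^\epsilon$ therefore lies in $C^\beta$ and solves $\mu U^\epsilon-I^\epsilon U^\epsilon=g$.

By (2.2), $\|U^\epsilon\|_\infty$ is bounded independently of $\epsilon$. By Lemma 2.2 and interpolation, so is $[U^\epsilon]_\beta$. Hence $I^\epsilon U^\epsilon-I_0U^\epsilon\to0$ uniformly. A subsequence of $U^\epsilon$ converges in $C^{\beta'}_{\rm loc}$, where $\sigma<\beta'<\beta$, and its limit is the required solution. ∎

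**Two elementary facts.** First, for $0<s\le r\le1$,
$$\Phi_M(r)\le(r/s)^\gamma\Phi_M(s),\qquad\Phi_M(s)\le(r/s)^{M\omega(1)}\Phi_M(r).\tag{2.3}$$
The first inequality is immediate. For the second, $Z(s)=\eta(r)+M\omega(r)Y_M(s)$ satisfies $Z\ge\Phi_M$ on $(0,r]$, $Z(r)=\Phi_M(r)$, and $-sZ'\le M\omega(1)Z$.

Second, for $s\le1$ the function $u(x_0+s\,\cdot)$ solves an equation of the form (1.1), with kernels $s^{n+\sigma}K_{ab}(x_0+sx,sy)$ and data $s^\sigma f_{ab}(x_0+sx)$. The map $J\mapsto s^{n+\sigma}J(s\,\cdot)$ does not increase $\|\cdot\|_*$.

## 3. Approximation at one scale

Assume the hypotheses of Theorem B. Put
$$\tilde u=\zeta u,\qquad \tilde I(v,x)=I\big(v+(1-\zeta)u,x\big).$$
Then $\tilde I(\tilde u,\cdot)=0$ in $B_{1/2}$ in the viscosity sense. Let $I_0$ be the frozen operator with kernels $K_{ab}(0,\cdot)$ and constants $c_{ab}=f_{ab}(0)+T_{ab}(0)$. By (H),
$$\|\tilde u\|_{C^\alpha(\mathbb R^n)}+\sup|c_{ab}|+\eta(1)\le N:=C\eta(1).$$
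By (1.3), for $v\in C^\beta(\mathbb R^n)$ and $0<|x|<\frac12$,
$$|\tilde I(v,x)-I_0v(x)|\le\eta(|x|)+CN\omega(|x|)+\sup_{a,b}\big|L_{K_{ab}(x,\cdot)-K_{ab}(0,\cdot)}v(x)\big|.\tag{3.1}$$
The left side vanishes at $x=0$.

For $k\ge0$ set $r_k=2^{-k}$ and
$$d_k(x)=\min\{1,\max\{r_k,|x|\}\},\qquad\rho_k=r_k^{1-\nu}d_k^{\,\nu},\qquad\bar\rho_k=r_k^{1-\nu}.$$
The function $\rho_k$ is 1-Lipschitz and satisfies $r_k\le\rho_k\le\min\{d_k,\bar\rho_k\}$. Also $\rho_k\ge\bar\rho_k/4$ outside $B_{1/4}$. Since $\rho_k^\beta=r_k^\beta(d_k/r_k)^p$,
$$\rho_k(x+y)^\beta\le\rho_k(x)^\beta\big(1+\min\{|y|,1\}/\rho_k(x)\big)^p.\tag{3.2}$$
Put $\mu_k=(C_1+2)\rho_k^{-\sigma}$ and $W_k(x)=r_k^\beta\varphi(x/r_k)$. Then $W_k\ge\rho_k^\beta$ everywhere, and $W_k\le2\rho_k^\beta$ in $B_1$. By (2.1),
$$|\mathcal M^\pm W_k|\le C_1r_k^\alpha,\qquad\mathcal M^+W_k-\mu_kW_k\le-2\rho_k^\alpha.\tag{3.3}$$

By Lemma 2.3 there is $U_k\in C^\beta(\mathbb R^n)$ with
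$$I_0U_k=\mu_k(U_k-\tilde u)\quad\text{in }\mathbb R^n .$$
Define the finite number
$$H_k=N\bar\rho_k^{-\sigma}+\sup_{x\in B_{1/2}}\frac{|\tilde I(U_k,x)-I_0U_k(x)|}{\rho_k(x)^\alpha}.$$

**Proposition 3.1.** *We have $|\tilde u-U_k|\le CH_k\rho_k^\beta$ in $\mathbb R^n$, and $[U_k]_\beta\le CH_k$.*

*Proof.* Drop the index $k$ and put $w=\tilde u-U$.

*Step 1: a crude global bound.* Let $\bar u$ be a mollification of $\tilde u$ at scale $\bar\rho$. Since $N\le H\bar\rho^{\,\sigma}$,
$$|\tilde u-\bar u|\le H\bar\rho^{\,\beta},\qquad\|\bar u\|_{C^\alpha}\le H\bar\rho^{\,\sigma},\qquad[\bar u]_\beta\le CH.$$
Because $\alpha\le p$, Lemma 2.1 applies to $\bar u-\bar u(x)$ with $s=\bar\rho$. It gives $|I_0\bar u|\le CH\bar\rho^{\,\alpha}$. Let $z=U-\bar u$. As $\mu\ge\bar\rho^{-\sigma}$,
$$\mathcal M^+z\ge I_0U-I_0\bar u\ge\mu(z-CH\bar\rho^{\,\beta}).$$
The function $-z$ satisfies the same inequality. By (2.2),
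$$|z|+|w|\le CH\bar\rho^{\,\beta}\quad\text{in }\mathbb R^n.\tag{3.4}$$

*Step 2: the weighted bound.* In the viscosity sense,
$$\mathcal M^+w\ge\mu w-H\rho^\alpha,\qquad\mathcal M^-w\le\mu w+H\rho^\alpha\qquad\text{in }B_{1/2}.\tag{3.5}$$
To see this, note that $|\tilde I(U,\cdot)+\mu w|\le H\rho^\alpha$ by the definition of $H$. Mollifications $U^\epsilon$ of $U$ converge to $U$ in $C^{\beta'}(\mathbb R^n)$ for $\beta'<\beta$, so $\tilde I(U^\epsilon,\cdot)\to\tilde I(U,\cdot)$ uniformly. Since $U^\epsilon$ is smooth, it can be added to test functions. This gives
$$\mathcal M^+(\tilde u-U^\epsilon)\ge\mu w-H\rho^\alpha-o(1),$$
and likewise for $\mathcal M^-$. Stability of viscosity inequalities under uniform convergence [CS1] gives (3.5).

By (3.4), there is $B\ge1$, depending only on $n,\sigma,\lambda,\Lambda$, such that $|w|\le BHW$ outside $B_{1/4}$. Suppose $w-BHW$ were positive somewhere. It would then attain a positive global maximum at a point of $B_{1/4}$. At that point, (3.5) gives
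$$BH\,\mathcal M^+W\ge\mu w-H\rho^\alpha>BH\mu W-H\rho^\alpha,$$
which contradicts (3.3). The same argument applies to $-w$. Thus $|w|\le2BH\rho^\beta$ in $B_1$. Together with (3.4), this proves the first assertion.

*Step 3: a Hölder bound for $g=\mu w=-I_0U$.* By Lemma 2.2, it suffices to prove $[g]_\alpha\le CH$. We know that $|g|\le CH\rho^\alpha$.

If $|x-x'|\ge\rho(x)/8$, then $\rho(x)$ and $\rho(x')$ are at most $9|x-x'|$. So $|g(x)-g(x')|\le CH|x-x'|^\alpha$.

It remains to bound $[g]_{\alpha;B_{s/2}(x)}$, where $s=\rho(x)/4$. On $B_s(x)$ the function $\rho$ is comparable to $s$. Hence on that ball $\mu\le Cs^{-\sigma}$, $[\mu]_{\alpha;B_s(x)}\le Cs^{-\beta}$ and $|w|\le CHs^\beta$. It is therefore enough to show that
$$[w]_{\alpha;B_{s/2}(x)}\le CHs^\sigma.\tag{3.6}$$

If $|x|\le\frac14$, then $B_s(x)\subset B_{1/2}$, and the right sides in (3.5) are bounded there by $CHs^\alpha$. By Step 2 and (3.2), $|w(x+y)|\le CHs^\beta(1+|y|/s)^p$. So (H) gives (3.6).

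If $|x|>\frac14$, then $s$ is comparable to $\bar\rho$. We apply (H) to $z$, using (3.4) and $|I_0U|+|I_0\bar u|\le CH\bar\rho^{\,\alpha}$. This gives $[z]_{\alpha;B_{s/2}(x)}\le CHs^\sigma$. Since $w=\tilde u-\bar u-z$ and $[\tilde u-\bar u]_\alpha\le2H\bar\rho^{\,\sigma}$, (3.6) follows again. ∎

## 4. Proof of Theorem B

Put
$$\varepsilon_k=H_kr_k^\alpha,\qquad S_k=\sum_{j=0}^k\varepsilon_j,\qquad\omega_k=\omega(r_k),\qquad\eta_k=\eta(r_k).$$

**Step 1: a recursive inequality.** Write $U_k=\sum_{j=0}^kv_j$, where $v_0=U_0$ and $v_j=U_j-U_{j-1}$. Set $H_{-1}=0$. We have $\rho_0\equiv1$, $N\le H_0$ and $\rho_j\le\rho_{j-1}\le2\rho_j$. So Proposition 3.1 gives
$$|v_j|\le C(H_j+H_{j-1})\rho_j^\beta,\qquad[v_j]_\beta\le C(H_j+H_{j-1}).$$
Let $0<t=|x|<\frac12$ and $m_j=\max\{1,t/r_j\}$, so that $H_j\rho_j(x)^\alpha=\varepsilon_jm_j^q$. By (3.2), Lemma 2.1 applies to $v_j$ with $s=\rho_j(x)$. Inserting the result in (3.1), and using $N\le\varepsilon_0$, we get
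$$|\tilde I(U_k,x)-I_0U_k(x)|\le\eta(t)+C\omega(t)\sum_{j=0}^k\varepsilon_jm_j^q .$$
Divide by $m_k^q$. Since $q>\gamma$, we have $\eta(t)m_k^{-q}\le\eta_k$ and
$$\omega(t)\Big(\frac{m_j}{m_k}\Big)^q\le\begin{cases}\omega_k,&t\le r_j,\\ \delta_02^{-q(k-j)},&t>r_j.\end{cases}$$
Also $N\bar\rho_k^{-\sigma}r_k^\alpha=Nr_k^\gamma\le C\eta_k$. The definition of $H_k$ now yields
$$\varepsilon_k\le C(\eta_k+\omega_kS_k)+C\delta_0\sum_{j=0}^k2^{-q(k-j)}\varepsilon_j .$$
The sequence $2^{\gamma k}(\eta_k+\omega_kS_k)$ is nondecreasing. Hence $X_k=\max_{j\le k}2^{\gamma j}\varepsilon_j$ satisfies
$$X_k\le C2^{\gamma k}(\eta_k+\omega_kS_k)+\frac{C\delta_0}{1-2^{\gamma-q}}X_k.$$
For small $\delta_0$ the last term is absorbed. We obtain, with $C_2\ge1$ independent of $\delta_0$,
$$\varepsilon_k\le C_2(\eta_k+\omega_kS_k).\tag{4.1}$$

**Step 2: solving the recursion.** Take $C_2\delta_0\le\frac12$. Since $\varepsilon_k=S_k-S_{k-1}$, inequality (4.1) gives $S_k\le e^{2C_2\omega_k}(S_{k-1}+C_2\eta_k)$. Therefore
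$$S_k\le C_2\sum_{j=0}^k\eta_j\exp\Big(2C_2\sum_{i=j}^k\omega_i\Big).$$
For $j<k$ and $t\in[r_{j+1},r_j]$, we have $\eta_j\le2\eta(t)$ and $\sum_{i=j}^k\omega_i\le2\delta_0+2\int_{r_k}^t\omega\,ds/s$. With $M=4C_2$ we conclude that
$$S_k\le C\big(\eta_k+Y_M(r_k)\big),\qquad\varepsilon_k\le C\Phi_M(r_k).\tag{4.2}$$

**Step 3: polynomials.** Let $P_k$ be the Taylor polynomial of $U_k$ at $0$ of degree $\lfloor\beta\rfloor$. Since $\rho_k=r_k$ on $B_{r_k}$, Proposition 3.1 gives
$$\|\tilde u-P_k\|_{L^\infty(B_{r_k})}\le C\varepsilon_kr_k^\sigma.\tag{4.3}$$
Now (1.4) follows from (4.2) and (2.3).

Decrease $\delta_0$ so that $M\delta_0\le\frac12$, and so that $M\delta_0\le\frac12(\sigma-\lfloor\sigma\rfloor)$ if $\sigma\ne1$. The coefficients of $P_0$ are bounded by $C\eta(1)$. By (4.3), the coefficients of degree $i$ of $P_{j+1}-P_j$ are bounded by $Cr_j^{\sigma-i}\Phi_M(r_j)$. By (2.3), the sum of these bounds over $j\ge k$ is at most
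$$Cr_k^{\sigma-i}\Phi_M(r_k)\quad\text{if }i<\sigma,\qquad C\int_0^{r_{k+1}}\Phi_M\frac{dt}t\quad\text{if }i=\sigma=1.$$
The last integral is at most $Y_M(0+)$, which is finite for Dini moduli. Put $P=\lim P_k$. Applying (4.3) and (2.3) for $r_{k+1}\le|x|<r_k$ proves (a) and (b).

**Step 4: uniformity as $\sigma\to2$.** For (c), fix $\alpha$ independently of $\sigma$ and take $\sigma>2-\alpha/2$, so that $\lfloor\beta\rfloor=2$. The numbers $\sigma-p$, $\gamma$ and $q-\gamma$ stay bounded away from zero. The constants in (H), (S), Lemmas 2.1 and 2.2, and (2.1) are uniform, and Lemma 2.3 is used only qualitatively. So (4.2) and (4.3) hold with uniform constants. By interpolation,
$$|D^2P_k|\le\sum_{j\le k}|D^2v_j(0)|\le C\sum_{j\le k}\varepsilon_jr_j^{\sigma-2}\le Cr_k^{\sigma-2}S_k .$$
Discarding the quadratic part of $P_k$ in (4.3) gives $E(u;r_k)\le CS_k$ for $k\ge1$. Together with (4.2), this proves (c). ∎

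## 5. Proof of Theorem C

We construct a solution for which (4.1) is essentially an equality. In this section $C$ depends only on $n$ and $\sigma$. Write $\langle g\rangle(x)=|g(x)|+|x||Dg(x)|$.

**Building block.** Let $K_0=(2-\sigma)|y|^{-n-\sigma}$, $K_1=hK_0$ and $L_i=L_{K_i}$. Since $h$ is not constant on $\{\frac12<|y|<1\}$, there is a smooth $\psi$, compactly supported in this annulus, with
$$\int\psi K_0=0,\qquad\int\psi K_1=1.$$
The functions $G_i=L_i\psi$ are smooth, with $G_0(0)=0$, $G_1(0)=1$, and $\langle G_i\rangle(x)\le C|x|^{-n-\sigma}$ for $|x|\ge1$. Put $r_j=2^{-j}$ for $j\in\mathbb Z$. Because $h(2y)=h(y)$, we have $L_i[r_j^\sigma\psi(\cdot/r_j)]=G_i(\cdot/r_j)$. For $r_{k+1}<|x|\le r_k$,
$$\big\langle G_i(\cdot/r_j)-G_i(0)\mathbf 1_{\{j\le k\}}\big\rangle(x)\le C2^{-|j-k|}.\tag{5.1}$$

**Amplitudes.** We will choose first a large integer $k_0$ and then a small $c>0$. Put $\tau=c+1/k_0$, and assume that $1+\tau\le2^{\min\{1,\sigma\}/2}$. Let $\omega_j=\omega(\min\{r_j,1\})$ and $\eta_j=\eta(\min\{r_j,1\})$. Starting from $S_{-k_0-1}=0$, define
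$$A_j=c(\eta_j+\omega_jS_{j-1}),\qquad S_j=S_{j-1}+A_j\qquad(j\ge-k_0),$$
and set
$$u(x)=\sum_{j\ge-k_0}A_jr_j^\sigma\psi(x/r_j).$$
The summands have disjoint supports. We have $A_{-k_0}=c$ and $A_{j+1}\le(1+c)A_j$. Hence $u$ is continuous, is smooth away from $0$, and satisfies $u(0)=0$ and $\|u\|_\infty\le Cc\,2^{k_0\sigma}$.

For $k\ge0$ we have $S_k\ge ck_0\eta_k$. It follows that $c(\eta_k+\omega_kS_k)\le\tau S_k$ and $S_{k+1}\le(1+\tau)S_k$. So, for $k\ge0$ and $j\ge-k_0$,
$$\eta_j\le2^{|j-k|/2}\eta_k,\qquad\omega_jS_{j-1}\le2^{|j-k|/2}\omega_kS_k,\qquad A_j\le2^{|j-k|/2}\tau S_k.\tag{5.2}$$

**The equation.** For $0<|x|\le1$ put
$$f=-c\sum_j\eta_jG_0(x/r_j),\qquad Q=-c\sum_j\omega_jS_{j-1}G_0(x/r_j),\qquad Z=\sum_jA_jG_1(x/r_j).$$
Then $L_0u=-f-Q$ and $L_1u=Z$. By (5.1) and (5.2), for $r_{k+1}<|x|\le r_k$,
$$\langle f\rangle\le Cc\,\eta_k,\qquad\langle Q\rangle\le Cc\,\omega_kS_k,\qquad\langle Z-S_k\rangle\le C\tau S_k .$$
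For small $\tau$ we have $Z\ge S_k/2$. So $\theta=Q/Z$ is well defined, $\langle\theta\rangle\le C\tau\omega_k$, and
$$L_0u+\theta L_1u+f=0\quad\text{for }0<|x|<1.$$
If $\eta\le\omega$, then $\langle f/Z\rangle\le C\eta_k/k_0\le C\tau\omega_k$. In that case we may replace $(\theta,f)$ by $(\theta+f/Z,\,0)$.

Set $\theta(0)=f(0)=0$. Suppose $v\ge u$ is bounded and $C^2$ near $0$, with $v(0)=0$. Then
$$L_0v(0)=\lim_k\int_{|y|>r_k}vK_0\ge\lim_k\int_{|y|>r_k}uK_0=0.$$
Test functions from below are treated in the same way. So $u$ is a viscosity solution in all of $B_1$.

**The moduli.** Let $\xi$ be a $\frac12$-modulus. If $g(0)=0$ and $\langle g\rangle(x)\le\xi(|x|)$ for $x\ne0$, then
$$|g(x)-g(x')|\le C\xi(|x-x'|)\qquad(x,x'\in B_1,\ 0<|x-x'|\le1).\tag{5.3}$$
Indeed, assume $|x'|\le|x|$. If $|x-x'|\ge|x|/2$, use the bound on $|g|$. Otherwise use the bound on $|Dg|$ and the fact that $\xi(r)/r$ is nonincreasing.

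Apply (5.3) to $\theta$ and $f$, and recall that $|T(x)-T(0)|\le C\|u\|_\infty|x|$. Choosing $k_0$ large and then $c$ small gives all the upper bounds in the theorem.

**The lower bound.** On the annulus $\{r_{k+1}<|x|<r_k\}$ we have $u=A_kr_k^\sigma\psi(\cdot/r_k)$. Since $\psi$ is not affine on $\{\frac12<|y|<1\}$, we get $E(u;r_k)\ge A_k/C$.

Put $m=c/2$. From $S_j=(1+c\omega_j)S_{j-1}+c\eta_j$ and $1+c\omega_j\ge e^{m\omega_j}$ we obtain
$$S_{k-1}\ge c\sum_{j=0}^{k-1}\eta_j\exp\Big(m\sum_{i=j+1}^{k-1}\omega_i\Big)\ge ce^{-m}Y_m(r_k).$$
Hence $A_k=c(\eta_k+\omega_kS_{k-1})\ge c\,\Phi_m(r_k)$. ∎

For $n\ge2$ the same proof works with $h(y)=(y_1^2-y_2^2)/|y|^2$. So the kernels may also be taken homogeneous in $y$.

## 6. Consequences

### Proof of Theorem A

*Part 1.* Put $A_*=1/(2M)$. Choose $s\le\min\{r_*,\frac14\}$ so that $\ell=\log(1/s)\ge\max\{1/\gamma,A_*/\delta_0\}$. For every $x_0\in B_{3/4}$, the function $u(x_0+s\,\cdot)$ satisfies the hypotheses of Theorem B with
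$$\omega(r)=\frac{A_*}{\ell+\log(1/r)},\qquad\eta\equiv C(\|u\|_\infty+\|f\|_\infty).$$
For this $\omega$ and any modulus $\eta$, writing $r=e^{-t}$,
$$\Phi_M(r)=\eta(r)+\frac1{2\sqrt{\ell+t}}\int_0^t\frac{\eta(e^{-\tau})}{\sqrt{\ell+\tau}}\,d\tau\le2\eta(1).\tag{6.1}$$
Now (1.4) and Campanato's characterization give the estimate.

*Part 2.* Apply Theorem C with $\omega(r)=A/(A+\log(1/r))$ and $\eta(r)=r^{1/2}$, where $A>\max\{2,1/m\}$. Since $\eta\le\omega$, we may take $f=0$. For small $r$ we have $\Phi_m(r)\ge c(\log(1/r))^{mA-1}$, which is unbounded. ∎

### Proof of Corollary D

*Sufficiency.* Rescale by a small factor $s$ about the points of a compact subset of $B_1$. Theorem B applies with the moduli $B\omega(sr)$ and $B'\eta(sr)$, for suitable constants $B,B'$. The function $\Phi_M$ of these moduli is at most $B'\Phi_{MB}(sr)$. So (1.4) proves sufficiency in part 1. Theorem B(b) proves it in part 2, and in fact gives $u\in C^1$.

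*Necessity in part 1.* Suppose that $\Phi_M$ is unbounded for some $M$, and normalize $\eta(1)=1$. Apply Theorem C to $\eta$ and $\omega'=\min\{M\omega/m,\delta\}$. For small $\delta$, multiplying the resulting equation by $(\lambda+\Lambda)/2$ puts its kernels in $\mathcal K$.

Near $0$ we have $m\omega'=M\omega$. So near $0$ the function $\Phi_m$ of the pair $(\omega',\eta)$ is bounded below by a positive multiple of $\Phi_M$. By (2.3) it is unbounded along dyadic radii. Hence $u$ is not $\mathcal C^\sigma$ near $0$.

*Necessity in part 2.* Let $\xi\in\{\omega,\eta\}$ fail to be Dini. Take an odd $\psi\in C_c^\infty(B_2)$ that equals $x_1$ on $\overline{B_1}$, and put
$$u=\sum_{j\ge0}\xi(r_j)\,r_j\,\psi(\cdot/r_j).$$
Then $u(0)=0$ and $u(r_ke_1)/r_k=\sum_{j\le k}\xi(r_j)\to\infty$. Since $L_0\psi(0)=0$, the estimates (5.1) and (5.3) show that $g=L_0u$, with $g(0)=0$, has modulus $O(\xi)$. The viscosity inequalities at $0$ follow as in Section 5, because $u$ is odd. This settles the case $\xi=\eta$.

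If $\xi=\omega$, take a nonzero $V\in C_c^\infty(\mathbb R^n\setminus\overline{B_2})$ with $V\ge0$. Then $F=L_0V$ is smooth and positive on $\overline{B_1}$. For small $c>0$, the non-Lipschitz function $v=V+cu$ solves
$$\frac F{F+cg}\,L_0v-F=0.$$
The kernel of this equation has modulus $O(\omega)$, and its datum is Lipschitz. In both cases we multiply the equation by $(\lambda+\Lambda)/2$. ∎

### Proof of Theorem E

Rescale as in the proof of Theorem A, so that $x_0=0$. The families $f_{ab}$ and $T_{ab}$ are equicontinuous at $0$, so we may choose $\eta$ with $\eta(0+)=0$. By (6.1) and (4.2), $\varepsilon_k\to0$.

By Proposition 3.1 and the definition of $H_k$, a sufficiently fine mollification $U$ of $U_k$ satisfies
$$|\tilde u-U|\le C_3H_kW_k\ \text{ in }\mathbb R^n,\qquad|\tilde I(U,\cdot)|\le C_3H_k\rho_k^\alpha\ \text{ in }B_{1/2}.$$
The function $\Psi=U+(1-\zeta)u-2C_3H_kW_k$ is smooth in $B_{1/2}$, and
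$$v-\Psi\ge v-u+C_3H_kW_k,\qquad(v-\Psi)(0)\le3C_3H_kW_k(0).$$
So, for large $k$, the function $v-\Psi$ attains its global minimum $t_k$ at a point $x_k$ with $W_k(x_k)\le3W_k(0)$. Thus $|x_k|\le Cr_k$ and $0\le t_k\le C\varepsilon_k$. Since $\rho_k(x_k)\le Cr_k$, the bound on $\tilde I(U,\cdot)$ and (3.3) give $I(\Psi,x_k)\ge-C\varepsilon_k$.

Fix $0<s<\frac12$, and test $v$ at $x_k$ with $\Psi+t_k$ in $B_s$. As $v-\Psi-t_k\ge0$, we obtain
$$\begin{aligned}0&\ge I(\Psi,x_k)+(2-\sigma)\lambda\int_{|z|\ge s}\frac{(v-\Psi-t_k)(z)}{|z-x_k|^{n+\sigma}}\,dz\\&\ge-C\varepsilon_k+(2-\sigma)\lambda\int_{|z|\ge s}\frac{(v-u)(z)-t_k}{|z-x_k|^{n+\sigma}}\,dz .\end{aligned}$$
Letting $k\to\infty$ and then $s\to0$ shows that $v=u$ almost everywhere.

For uniqueness, let $u$ and $v$ be two solutions in $\Omega$ that agree outside $\Omega$. If $t=\max(u-v)>0$, then $v+t$ touches $u$ from above at a point of $\Omega$. Hence $v+t=u$ almost everywhere in $\mathbb R^n$, which is false outside $\Omega$. So $u\le v$, and by symmetry $u=v$. ∎

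## References

[CS1] L. Caffarelli, L. Silvestre, *Regularity theory for fully nonlinear integro-differential equations*, Comm. Pure Appl. Math. 62 (2009).

[CS2] L. Caffarelli, L. Silvestre, *Regularity results for nonlocal equations by approximation*, Arch. Ration. Mech. Anal. 200 (2011).

[CS3] L. Caffarelli, L. Silvestre, *The Evans–Krylov theorem for nonlocal fully nonlinear equations*, Ann. of Math. 174 (2011).

[DJZ] H. Dong, T. Jin, H. Zhang, *Dini and Schauder estimates for nonlocal fully nonlinear parabolic equations with drifts*, Anal. PDE 11 (2018); arXiv:1710.01253.

[DZ1] H. Dong, H. Zhang, *On Schauder estimates for a class of nonlocal fully nonlinear parabolic equations*, Calc. Var. PDE 58 (2019); arXiv:1604.00101.

[DZ2] H. Dong, H. Zhang, *Dini estimates for nonlocal fully nonlinear elliptic equations*, Ann. Inst. H. Poincaré C 35 (2018); arXiv:1612.08310.

[FR] X. Fernández-Real, X. Ros-Oton, *Schauder and Cordes–Nirenberg estimates for nonlocal elliptic equations with singular kernels*, arXiv:2308.11383.

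[JX] T. Jin, J. Xiong, *Schauder estimates for nonlocal fully nonlinear equations*, Ann. Inst. H. Poincaré C 33 (2016).

[Mo] C. Mou, *Interior regularity for nonlocal fully nonlinear equations with Dini continuous terms*, J. Differential Equations 260 (2016); arXiv:1510.04987.

[MS] C. Mou, A. Święch, *Uniqueness of viscosity solutions for a class of integro-differential equations*, NoDEA 22 (2015).

[R1] *Sobolev regularity for nondivergence form nonlocal equations with irregular kernels*, arXiv:2611.20875.

[R2] *Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients*, arXiv:2611.31039.

[Se] J. Serra, *$C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels*, Calc. Var. PDE 54 (2015); arXiv:1405.0930.

[SS] R. Schwab, L. Silvestre, *Regularity for parabolic integro-differential equations with very irregular kernels*, Anal. PDE 9 (2016); arXiv:1412.3790.

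[V] H. Vivas, *$C^{2s}$ regularity for fully nonlinear nonlocal equations with bounded right hand side*, arXiv:1907.02455.
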